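\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ls}{\mathcal{L}^*}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{\LARGE An elementary proof of convergence for a nonlinear growth-fragmentation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gabriel proved that the solutions of a growth-fragmentation equation whose growth rate depends on one of their moments either converge to a steady state or vanish.
We give a short and self-contained proof of this theorem.
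After a self-similar change of variables, two differential inequalities in $L^1$ settle the linear problem, and one identity with a sum of squares settles the nonlinear one.
No eigenvalue problem, relative entropy or spectral gap theorem is needed.
The proof covers all positive fragmentation exponents and allows infinitely many steady states.
\end{abstract}

\noindent{\bf AMS Class. No.} 35B40, 35Q92, 45K05, 92D25

\section{Introduction}

Let $u(t,x)\geq0$ be the density of individuals of size $x>0$ in a population whose members grow, die and split.
When the growth rate is regulated by a moment of the population, a model for $u$ is
\begin{equation}\label{eq:nonlinear}
\p_tu+f(I(t))\,\p_x(xu)+\mu u=\F u,\qquad I(t):=\int_0^\infty x^pu(t,x)\,dx,
\end{equation}
with $\mu,p>0$. The fragmentation operator is
\[
\F u:=\F^+u-\beta x^\gamma u,\qquad
\F^+u(x):=\beta\int_x^\infty y^{\gamma-1}\kappa\Bigl(\frac xy\Bigr)u(y)\,dy,
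\]
where $\beta,\gamma>0$ and the measurable kernel $\kappa$ satisfies
\begin{equation}\label{as:kappa}
0<\underline\kappa\leq\kappa(z)\leq\overline\kappa<\infty\quad\text{on }[0,1],\qquad\int_0^1z\,\kappa(z)\,dz=1.
\end{equation}
On the nonlinearity we assume only that
\begin{equation}\label{as:f}
f:[0,\infty)\to[0,\infty)\ \text{is continuous}\qquad\text{and}\qquad\limsup_{I\to\infty}f(I)<\mu.
\end{equation}
In particular $f$ is bounded. Replacing $f$ by the constant $\mu$ gives the \emph{self-similar fragmentation equation}
\begin{equation}\label{eq:linear}
\p_tv+\mu\,\p_x(xv)+\mu v=\F v.
\end{equation}

We work in $\Hs:=L^2((x+x^r)\,dx)$ with $r>3$, and we write
\[
M_\alpha[u]:=\int_0^\infty x^\alpha u\,dx,\qquad\|u\|_\alpha:=M_\alpha[\,|u|\,].
\]
The moment $M_1$ is called the \emph{mass}. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CS}
\|u\|_\alpha\leq C_\alpha\|u\|_\Hs\qquad\text{for }0<\alpha<\tfrac{r-1}2.
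\end{equation}
A \emph{solution} is a function $u\in C([0,\infty);\Hs)$ which satisfies the equation in the sense of distributions on $(0,\infty)^2$, with $\|u(t)\|_{1+\gamma}\in L^1_{loc}([0,\infty))$.
For Equation~\eqref{eq:nonlinear} we also ask that $u\geq0$ and that $I(t)$ be finite for $t>0$.
Both integrability conditions are automatic when $r>\max(3+2\gamma,2p+1)$, by~\eqref{eq:CS}.
As in~\cite{G12}, the subject is the behavior of a given solution, and we do not discuss the nonlinear Cauchy problem.

\begin{theorem}[Convergence]\label{th:main}
Let $\gamma,p>0$ and $r>3$, and assume~\eqref{as:kappa} and~\eqref{as:f}.
Equation~\eqref{eq:linear} has a unique steady state $\U$ of mass one, and $\U>0$.
The nontrivial steady states of Equation~\eqref{eq:nonlinear} are the functions
\[
\frac{I}{M_p[\U]}\,\U\qquad\text{with}\qquad I\in\mathcal N:=\{I>0;\ f(I)=\mu\},
\]
so that their number is $\sharp\mathcal N$.
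For every solution $u$ of Equation~\eqref{eq:nonlinear} there is $I_\infty\in\mathcal N\cup\{0\}$ such that
\[
\lim_{t\to\infty}\Bigl\|u(t)-\frac{I_\infty}{M_p[\U]}\,\U\Bigr\|_\Hs=0.
\]
\end{theorem}

This contains the convergence theorem of Gabriel~\cite[Theorems~1.1 and~3.1]{G12}, where it is also assumed that $\gamma\leq2$, that $\mathcal N$ is finite and that $r$ is large enough.
(A zero of $f-\mu$ at the origin gives the trivial state and is not counted in $\mathcal N$.)
The results of~\cite{G12} on local stability and periodic solutions are not considered here.

The only earlier proof we know is the one in~\cite{G12}.
It transforms~\eqref{eq:nonlinear} into~\eqref{eq:linear} by a time-dependent dilation.
It then calls on the theory of the eigenproblem~\cite{DG}, on the General Relative Entropy~\cite{MMP}, and on the spectral gap theorem of C\'aceres, Ca\~nizo and Mischler~\cite{CCM}.
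That theorem combines an entropy-entropy dissipation inequality, pointwise bounds on $\U$ and an enlargement of the functional space.
Finally a Lyapunov functional is studied, first on an invariant manifold and then for a perturbed system of ODEs.
Other approaches to the linear decay have appeared since.
The spectral analysis of~\cite{MS}, applied to a prion model in~\cite{G15}, and Harris's theorem~\cite{CGY} give it in weighted $L^1$ spaces, also for $\gamma>2$.
A short energy argument is available when $\kappa\equiv2$ and $\gamma\geq2$~\cite{GS}.

We keep the dilation of~\cite{G12} and shorten the rest in two ways.

\paragraph{The linear equation.}
The positive and negative parts of a solution of mass zero both produce small fragments, and these cancel each other.
The cancellation is visible in the time derivative of $\|v\|_1$, and together with a moment inequality it gives exponential decay at once.
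This is a differential form of the proof of Harris's theorem by Hairer and Mattingly~\cite{HM} (see also~\cite{CM}), from which we borrow the idea of combining two norms.
We need no lower bound on the semigroup, because the lower bound on the jump kernel is used directly; for a probabilistic use of such bounds see~\cite{Lo}.
As in~\cite{CGY}, the existence of $\U$ follows from the decay.

\paragraph{The nonlinear equation.}
We use a member of the family of Lyapunov functionals of~\cite{G12}, which have the Lur'e form familiar from Popov's criterion~\cite{Kh}.
We evaluate it at the true moment $I(t)$ rather than at its asymptotic equivalent.
Its derivative is then a sum of two squares plus an \emph{integrable} term, although $f$ is only continuous.
One integration treats all solutions, with no invariant manifold, invariance principle or limiting system.

\medskip

Section~\ref{sec:tools} contains the dilation and the linear estimates, and Section~\ref{sec:nonlinear} the proof of Theorem~\ref{th:main}.
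The references are given for credit only: none of their results is assumed.

\section{Technical Tools}\label{sec:tools}

\subsection{Self-similarity: Change of Variables}

For $w\in\R$ let $D_w\varphi(x):=e^{-w}\varphi(e^{-w}x)$. Changes of variables give
\begin{gather}
M_\alpha[D_w\varphi]=e^{\alpha w}M_\alpha[\varphi],\qquad \F D_w=e^{\gamma w}D_w\F,\label{eq:D}\\
\|D_w\varphi\|_\Hs^2=\int_0^\infty\bigl(x+e^{(r-1)w}x^r\bigr)\varphi^2\,dx.\label{eq:DH}
\end{gather}
By~\eqref{eq:DH} and the density of $C_c(0,\infty)$, the group $D_w$ is strongly continuous on $\Hs$. It is uniformly bounded when $w$ stays bounded from above.
The next lemma is the transformation of~\cite[Theorem~2.1]{G12}, which extends that of~\cite{EMR}, in logarithmic variables.

\begin{lemma}\label{lm:dilation}
Let $w,q$ be locally Lipschitz on $[0,\infty)$, and suppose that $h(t):=\int_0^te^{\gamma w}$ tends to infinity. Let $V,R$ be locally bounded, and set
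\begin{equation}\label{eq:change}
u(t)=e^{q(t)}D_{w(t)}\,v(h(t)).
\end{equation}
Then $v$ is a solution of $\p_tv+V\p_x(xv)+Rv=\F v$ if and only if $u$ is a solution of
\[
\p_tu+\bigl(\dot w+\dot h\,V(h)\bigr)\p_x(xu)+\bigl(\dot h\,R(h)-\dot q\bigr)u=\F u.
\]
\end{lemma}

\begin{proof}
The map~\eqref{eq:change} is invertible and preserves the continuity and integrability required of solutions.
The operator $D_w$ commutes with $\varphi\mapsto\p_x(x\varphi)$, and $\p_wD_w\varphi=-\p_x(xD_w\varphi)$. Hence
\[
\p_tu=\dot q\,u-\dot w\,\p_x(xu)+\dot h\,e^qD_w(\p_tv)(h),
\]
while $\dot h\,e^qD_w\F v(h)=\F u$ by~\eqref{eq:D}.
\end{proof}

\subsection{Weighted Estimates: Creation of Moments}

Let $v$ be a solution of Equation~\eqref{eq:linear}, of any sign.
Along the characteristics $t\mapsto xe^{\mu t}$, the equation is an ODE with a locally integrable right hand side.
Therefore Duhamel's formula holds, and $|v|$ satisfies~\eqref{eq:linear} with $\sgn(v)\F v$ in place of $\F v$.
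Testing against a weight $\phi\geq0$ we get, for almost every $t$,
\begin{gather}
\frac d{dt}\int\phi\,v=\int(\Ls\phi)\,v,\label{eq:test}\\
\frac d{dt}\int\phi\,|v|=\mu\int(x\phi'-\phi)|v|+\int\phi\,\sgn(v)\F v\leq\int(\Ls\phi)\,|v|,\label{eq:Kato}
\end{gather}
where
\[
\Ls\phi(x):=\mu(x\phi'-\phi)+\beta x^\gamma\Bigl(\int_0^1\phi(zx)\kappa(z)\,dz-\phi(x)\Bigr).
\]
By a cutoff at $0$ and at $\infty$, this is legitimate, and the differentiated integrals are locally absolutely continuous, whenever $\phi$ is locally Lipschitz, $\phi+x|\phi'|\leq Cx^\alpha$, and $\|v\|_\alpha+\|v\|_{\alpha+\gamma}$ is locally integrable in time.
For powers we have
\begin{equation}\label{eq:powers}
\Ls x^\alpha=\mu(\alpha-1)x^\alpha-\beta(1-c_\alpha)x^{\alpha+\gamma},\qquad c_\alpha:=\int_0^1z^\alpha\kappa(z)\,dz,
\end{equation}
with $c_1=1$ and $c_\alpha<1$ for $\alpha>1$. In particular the mass is conserved.
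The following classical property (see for instance~\cite{BG}) shows that every positive power is an admissible weight for $t>0$.

\begin{lemma}\label{lm:moments}
For every $\alpha>0$, the function $\|v(t)\|_\alpha$ is locally bounded on $(0,\infty)$.
\end{lemma}

\begin{proof}
For $\alpha\leq1$ use~\eqref{eq:CS}.
Let $\alpha>1$ be such that $\|v\|_\alpha\in L^1_{loc}(0,\infty)$, as is the case for $\alpha=1+\gamma$.
The weight $\phi=\min(x^\alpha,R^{\alpha-1}x)$ is admissible and satisfies $\phi(zx)\leq z\phi(x)$ for $z\leq1$, so
\[
\Ls\phi\leq\mu(\alpha-1)x^\alpha-\beta(1-c_\alpha)x^{\alpha+\gamma}\mathbf 1_{x<R}.
\]
Integrate~\eqref{eq:Kato} from an arbitrarily small time at which $\|v\|_\alpha$ is finite, and let $R\to\infty$.
This shows that $\|v\|_\alpha$ is locally bounded and that $\|v\|_{\alpha+\gamma}\in L^1_{loc}(0,\infty)$.
We conclude by induction and interpolation.
\end{proof}

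\subsection{Cancellation of Fragments: Exponential Decay}

Set $a:=\min(\frac12,p,\gamma)$ and $b:=p+\gamma+r$. Let $X$ be the Banach space with norm
\[
\|\varphi\|_X:=\|\varphi\|_\Hs+\|\varphi\|_a+\|\varphi\|_b.
\]
Note that $\|\varphi\|_\alpha\leq\|\varphi\|_a+\|\varphi\|_b$ for $a\leq\alpha\leq b$.

\begin{proposition}\label{pr:decay}
There are $C,\omega>0$ such that every solution $v$ of Equation~\eqref{eq:linear} with mass zero satisfies
\[
\|v(t)\|_X\leq Ce^{-\omega t}\|v(1)\|_X\qquad\text{for }t\geq1.
\]
\end{proposition}

\begin{proof}
{\bf First step: decay of the moments.}
Let $m:=\|v\|_1$ and $n:=\|v\|_a+\|v\|_b$, and put $\lambda:=\mu/4$.
By~\eqref{eq:powers}, the function $(\Ls+\lambda)(x^a+x^b)$ is negative near $0$ and near $\infty$. It is therefore at most $Kx$ for some $K\geq\lambda$, and~\eqref{eq:Kato} gives
\begin{equation}\label{eq:n}
\dot n\leq-\lambda n+Km.
\end{equation}
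Next take $\phi=x$ in~\eqref{eq:Kato}. Since $\int\beta x^{1+\gamma}|v|=\int x\,\F^+|v|$, we find
\[
\dot m\leq\int x\bigl(|\F^+v|-\F^+|v|\bigr)=-2\int x\,\min(\F^+v_+,\F^+v_-),
\]
where the positive and negative parts $v_\pm$ both have mass $m/2$.
Let $\delta\in(0,1)$. Outside $[\delta,1/\delta]$ we have $y\leq\sqrt\delta\,(y^a+y^b)$. So, for $x<\delta$,
\[
\F^+v_\pm(x)\geq\beta\underline\kappa\,\delta^{|\gamma-2|}\int_\delta^{1/\delta}y\,v_\pm(y)\,dy
\geq\beta\underline\kappa\,\delta^{|\gamma-2|}\Bigl(\frac m2-\sqrt\delta\,n\Bigr).
\]
Keeping only the contribution of $x<\delta$, we obtain
\begin{equation}\label{eq:m}
\dot m\leq-\eta\,\bigl(m-2\sqrt\delta\,n\bigr),\qquad\eta:=\tfrac12\beta\underline\kappa\,\delta^{2+|\gamma-2|}.
\end{equation}
With the choice $\sqrt\delta=\lambda/(8K)$, Inequalities~\eqref{eq:n} and~\eqref{eq:m} add up to
\[
\frac d{dt}\Bigl(m+\frac\eta{2K}\,n\Bigr)\leq-\frac\eta2\,m-\frac\lambda2\,\frac\eta{2K}\,n.
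\]
As $m\leq n$, it follows that $n(t)\leq Ce^{-\omega t}n(1)$ with $\omega:=\frac12\min(\eta,\lambda)<\mu$.

\medskip\noindent
{\bf Second step: decay in $\Hs$.}
We separate the gain term from the rest of the equation, as is usual~\cite{CCM,MS}:
\begin{equation}\label{eq:Duhamel}
v(t)=S_{t-t_0}v(t_0)+\int_{t_0}^tS_{t-s}\F^+v(s)\,ds,
\end{equation}
where
\[
S_t\varphi:=e^{-\mu t}D_{\mu t}\Bigl[\varphi\,\exp\Bigl(-\tfrac{\beta}{\gamma\mu}(e^{\gamma\mu t}-1)x^\gamma\Bigr)\Bigr].
\]
By~\eqref{eq:DH}, with $\xi:=e^{\mu t}x$,
\[
\|S_t\varphi\|_\Hs^2=e^{-2\mu t}\int x\,(1+\xi^{r-1})\exp\Bigl(-\tfrac{2\beta}{\gamma\mu}(1-e^{-\gamma\mu t})\xi^\gamma\Bigr)\varphi^2\,dx.
\]
The weight in this integral is at most $C(x+x^r)$ for $t\leq1$ and at most $Cx$ for $t\geq1$. Hence $\|S_t\varphi\|_\Hs\leq Ce^{-\mu t}\|\varphi\|_\Hs$.
Moreover, Minkowski's inequality gives
\begin{equation}\label{eq:gain}
\|\F^+\varphi\|_\Hs\leq\beta\overline\kappa\int y^{\gamma-1}\|\mathbf 1_{(0,y)}\|_\Hs\,|\varphi(y)|\,dy
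\leq\beta\overline\kappa\bigl(\|\varphi\|_\gamma+\|\varphi\|_{\gamma+\frac{r-1}2}\bigr).
\end{equation}
Thus $\|\F^+v\|_\Hs\leq Cn$, and the result follows from~\eqref{eq:Duhamel} with $t_0=1$ and the first step.
\end{proof}

\begin{corollary}\label{co:U}
Equation~\eqref{eq:linear} has a unique steady state $\U$ of mass one. It is positive and belongs to $X$, and every solution $v$ of mass $\varrho$ satisfies $\|v(t)-\varrho\,\U\|_X=O(e^{-\omega t})$ as $t\to\infty$.
\end{corollary}

\begin{proof}
On functions supported in a fixed interval $[0,R]$, the operator $\F^+$ preserves this support condition and is bounded in $\Hs$, by~\eqref{eq:CS} and~\eqref{eq:gain}.
Picard iteration in~\eqref{eq:Duhamel} from the initial datum $2\cdot\mathbf 1_{(0,1)}$ therefore yields a solution $v^*\geq0$ of mass one, supported in $\{x\leq e^{\mu t}\}$.
Proposition~\ref{pr:decay} gives
\[
\|v^*(t+\sigma)-v^*(t)\|_X\leq Ce^{-\omega t}\qquad\text{for }t\geq1,\ 0\leq\sigma\leq1.
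\]
So $v^*(t)$ converges in $X$ to some $\U\geq0$ of mass one, which is a steady state because $\F:X\to L^1(x\,dx)$ is continuous.
The stationary equation reads
\[
\mu\bigl(x^2e^{\beta x^\gamma/(\gamma\mu)}\,\U\bigr)'=x\,e^{\beta x^\gamma/(\gamma\mu)}\F^+\U.
\]
Its right hand side is nonnegative, and positive for small $x$, so $\U>0$.
Applying Proposition~\ref{pr:decay} to $v-\varrho\,\U$ gives the decay, and with it the uniqueness.
\end{proof}

\section{Nonlinear Drift Term: Convergence}\label{sec:nonlinear}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The statements on $\U$ are in Corollary~\ref{co:U}. Let $u$ be a solution of Equation~\eqref{eq:nonlinear}.

\medskip\noindent
{\bf First step: reduction to the linear equation.}
Define $w$ by
\[
\dot w=f(I(t))-\mu e^{\gamma w},\qquad w(0)=0.
\]
For $Y=e^{-\gamma w}$ this is the linear equation $\dot Y=\gamma(\mu-f(I)Y)$, whose solution satisfies
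\[
\frac{\mu}{\max(\mu,\sup f)}\leq Y(t)\leq1+\gamma\mu t.
\]
So $w$ is global and bounded from above, and $h(t):=\int_0^te^{\gamma w}\to\infty$.
Let $q:=\mu(h-t)$. By Lemma~\ref{lm:dilation} with $V=R=\mu$, we have $u=e^qD_wv(h)$, where $v\geq0$ solves Equation~\eqref{eq:linear} with $v(0)=u(0)$.
If the mass $\varrho$ of $v$ is zero then $u\equiv0$, so we assume $\varrho>0$.

Set
\[
\ell:=\log I,\qquad g(\ell):=f(e^\ell)-\mu,\qquad A(w):=\mu\Bigl(\frac{e^{\gamma w}-1}\gamma-w\Bigr).
\]
The function $A$ is strictly convex, with $A(0)=A'(0)=0$. By the definitions and~\eqref{eq:D},
\begin{equation}\label{eq:system}
\dot q=A'(w),\qquad\dot q+\dot w=g(\ell),\qquad\ell=q+pw+\e,
\end{equation}
where $\e(t):=\log M_p[v(h(t))]$.
The function $M_p[v(s)]$ is positive and continuous for $s>0$, and it tends to $\varrho M_p[\U]>0$.
By~\eqref{eq:test}, \eqref{eq:powers} and Corollary~\ref{co:U},
\[
\frac d{ds}M_p[v(s)]=\int(\Ls x^p)\bigl(v(s)-\varrho\,\U\bigr)=O(e^{-\omega s}).
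\]
Total variation is unchanged by the increasing change of time $s=h(t)$, so
\begin{equation}\label{eq:BV}
\dot\e\in L^1(1,\infty).
\end{equation}

\medskip\noindent
{\bf Second step: the identity.}
Let $G$ be a primitive of $g$. From~\eqref{eq:system},
\begin{align*}
\frac d{dt}G(\ell)&=(\dot q+\dot w)(\dot q+p\dot w)+g(\ell)\,\dot\e\\
&=\dot q^2+p\,\dot w^2+(p+1)\frac d{dt}A(w)+g(\ell)\,\dot\e.
\end{align*}
Since $g$ is bounded, the last term is integrable by~\eqref{eq:BV}. Hence, for some constant $c$,
\begin{equation}\label{eq:identity}
G(\ell(t))=\int_1^t(\dot q^2+p\,\dot w^2)+(p+1)A(w(t))+c+o(1)\qquad\text{as }t\to\infty.
\end{equation}
We claim that $\ell$ has a limit $\ell_\infty\in[-\infty,\infty)$, and that $w\to0$ and $g(\ell_\infty)=0$ if this limit is finite.

Suppose first that the integral in~\eqref{eq:identity} diverges. Then $G(\ell(t))\to+\infty$, because $A\geq0$.
By~\eqref{as:f} we have $G(+\infty)=-\infty$, so $G$ is bounded from above on every half-line $[\ell_0,\infty)$. Therefore $\ell\to-\infty$.

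Suppose now that $\dot q,\dot w\in L^2(1,\infty)$. Then $\frac d{dt}A(w)=\dot q\,\dot w$ is integrable, so $A(w)$ converges.
As $A'(w)=\dot q\in L^2$, the function $w$ tends to $0$ along some sequence of times going to infinity. Hence $A(w)\to0$, that is $w\to0$.
By~\eqref{eq:identity}, $G(\ell(t))$ has a finite limit, so $\ell$ is bounded from above.
If $\ell$ had no limit, it would cross some interval $[\ell_1,\ell_2]$, $\ell_1<\ell_2$, at arbitrarily large times. Then $G$ would be constant on this interval, and $g$ would vanish there.
This is already absurd if $\mathcal N$ is finite.
In general, $q+w$ would be constant during each crossing by~\eqref{eq:system}, so the convergent function $\ell-(q+w)=(p-1)w+\e$ would vary by $\ell_2-\ell_1$ at arbitrarily large times, which is again absurd.
Thus $\ell_\infty$ exists. If it is finite, then $g(\ell_\infty)=0$ because $g(\ell)=\dot q+\dot w\in L^2$. The claim is proved.

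\medskip\noindent
{\bf Third step: return to $u$.}
Recall that $u=e^qD_wv(h)$ and that $v(h)\to\varrho\,\U$ in $\Hs$.

If $\ell_\infty$ is finite, then $I_\infty:=e^{\ell_\infty}\in\mathcal N$, $w\to0$, and
\[
e^q=\frac{I\,e^{-pw}}{M_p[v(h)]}\longrightarrow\frac{I_\infty}{\varrho M_p[\U]}.
\]
The strong continuity of $D_w$ gives $u(t)\to I_\infty\,\U/M_p[\U]$ in $\Hs$.

If $\ell_\infty=-\infty$, then $q+pw\to-\infty$. Fix $B>0$. At large times, $q\geq-B$ forces $w\leq-1$, and hence $\dot q\leq A'(-1)<0$.
So $q$ eventually stays below $-B$, which proves that $q\to-\infty$.
Since $w$ is bounded from above, \eqref{eq:DH} gives $\|u(t)\|_\Hs\leq Ce^{q(t)}\to0$.

Finally, for $I\in\mathcal N$ the function $I\,\U/M_p[\U]$ has $p$-th moment $I$ and solves~\eqref{eq:linear}, so it is a steady state of~\eqref{eq:nonlinear}.
There is no other nontrivial one, because a steady state is equal to its own limit.
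\end{proof}

\section*{Conclusion and Perspectives}

The convergence theorem of~\cite{G12} follows from Inequalities~\eqref{eq:n} and~\eqref{eq:m} and from Identity~\eqref{eq:identity}.
The nonlinear step requires little from the linear equation: the profile must converge, and its $p$-th moment must have finite total variation for large times.
That step therefore applies to any other self-similar kernel for which these two facts are known.
The linear growth rate and the homogeneity of the fragmentation remain essential in Lemma~\ref{lm:dilation}, and our argument does not reach the question, raised in~\cite{G12}, of convergence for general coefficients.

\end{document}
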